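\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\def\pf{\noindent{\it Proof.} }
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf On the Enumeration of $(a,b,c)$-Core Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yang, Zhong and Zhou found the number, the maximum size and the average size of $(s,s+1,s+2)$-core partitions. We solve these three problems for every triple $(a,b,c)$ with $\gcd(a,b,c)=1$. The number of $(a,b,c)$-cores and the sum of their sizes are read off from a circulant determinant of order $n=a+b+c$. The cores of maximum size are the partition whose $\beta$-set consists of the gaps of the semigroup generated by $a,b,c$, and its conjugate. For almost all triples, the average size is asymptotic to $n^2\log n/(8\pi^2)$.
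\end{abstract}

\noindent{\bf Keywords}: core partition, $\beta$-set, numerical semigroup, circulant determinant, lozenge tiling

\noindent{\bf AMS Subject Classifications}: 05A15, 05A16, 05A17, 20M14

\section{Introduction}

This paper determines the number, the maximum size and the average size of the simultaneous core partitions with three arbitrary moduli.

We write $|\lambda|$ for the size of a partition $\lambda$ and $\lambda'$ for its conjugate. The hook length of a box in the Young diagram counts that box and the boxes to its right or below it. The hook lengths in the first column form the $\beta$-set $\beta(\lambda)$, which determines $\lambda$. We call $\lambda$ an $(a_1,\ldots,a_k)$-core if no hook length is divisible by any $a_i$.

For coprime $a$ and $b$, Anderson \cite{And} proved that there are $\binom{a+b}{a}/(a+b)$ partitions that are $(a,b)$-cores. Their maximum size $(a^2-1)(b^2-1)/24$ is due to Olsson and Stanton \cite{OS}. Their average size $(a-1)(b-1)(a+b+1)/24$ was conjectured by Armstrong and established by Johnson \cite{Joh}.

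Yang, Zhong and Zhou \cite{YZZ} obtained all three quantities for $(s,s+1,s+2)$-cores, as conjectured by Amdeberhan; see also Amdeberhan and Leven \cite{AL}. Later work has treated further families. Wang \cite{Wang} counted $(s,s+d,s+2d)$-cores, and Cho, Huh and Sohn \cite{CHS} dealt with longer progressions. When two moduli are coprime, Baek, Nam and Yu \cite{BNY} expressed the number of cores as a number of lattice points. They evaluated it for certain triples with $a\mid b+c$ or $a\mid 2b+c$, and they raised the question of the maximum size of an $(a,b,c)$-core. The maximum size was found for $(s,s+1,\ldots,s+p)$ by Xiong \cite{Xio}, for $(s,ms-1,ms+1)$ by Sha and Xiong \cite{SX}, and for $(s,s+d,s+2d)$ by Cho, Lee and Nam \cite{CLN}. Aggarwal \cite{Agg} showed that usually no $(a,b,c)$-core contains all the others.

Throughout, $a,b,c$ are positive integers with $\gcd(a,b,c)=1$, which is the condition for the number of cores to be finite. We put $n=a+b+c$ and $d=\gcd(a,b)$. Let $r$, $l$ and $h$ denote the number, the maximum size and the sum of the sizes of the $(a,b,c)$-cores. Define
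\[
\mu(\zeta)=1-x\zeta^{-b}-y\zeta^{a},\qquad D(x,y)=\prod_{\zeta^n=1}\mu(\zeta).
\]

\begin{thm}\label{t1}
Let $L$ be the set of pairs $(i,j)\ne(0,0)$ of nonnegative integers with $ja\equiv ib\pmod n$. Then
\[
r=\frac{(-1)^d}{n}[x^ay^b]D(x,y)
=\sum_{k\ge1}\frac{(-1)^{k+d}n^{k-1}}{k!}\sum\prod_{t=1}^k\frac1{i_t+j_t}\binom{i_t+j_t}{i_t},
\]
where the inner sum is over all sequences $(i_1,j_1),\ldots,(i_k,j_k)$ in $L$ with sum $(a,b)$.
\end{thm}

When $d=1$, the term $k=1$ is Anderson's number. For example, for $(5,6,7)$ the relevant pairs are $(5,6)$, $(3,0)$ and $(2,6)$, so $r=42-18\cdot\frac13\cdot\frac{28}8=21$.

Let $S$ be the set of nonnegative integer combinations of $a,b,c$, and let $\kappa$ be the partition whose $\beta$-set consists of the positive integers outside $S$. For $g\in\{a,b,c\}$, let $m_g$ be the least positive multiple of $g$ in the semigroup generated by the other two moduli.

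\begin{thm}\label{t2}
The $(a,b,c)$-cores of maximum size are exactly $\kappa$ and $\kappa'$, and these coincide if and only if $S$ is symmetric. If $S$ is not generated by two of $a,b,c$, then
\begin{equation}\label{maxsize}
24\,l=e_1^2-4e_2+2N+\frac{2e_1e_3}{N}-\frac{3e_3^2}{N^2}-a^2-b^2-c^2+1,
\end{equation}
where $N=abc$ and $e_1,e_2,e_3$ are the elementary symmetric functions of $m_a,m_b,m_c$.
\end{thm}

If two of the moduli generate $S$, then $l$ is given by \cite{OS}. For example, the triple $(5,14,16)$ has $(m_a,m_b,m_c)=(30,42,48)$ and $l=63$, in agreement with \cite{SX}. The first assertion fails for four moduli: for $(4,5,6,7)$ the gaps give the partition $(1,1,1)$, whereas $(2,2)$ is a larger core.

\begin{thm}\label{t3}
Let $\alpha_1(\zeta)=x\zeta^{-b}/\mu(\zeta)$ and $\alpha_2(\zeta)=y\zeta^a/\mu(\zeta)$. Then
\[
h=\frac{(-1)^{d+1}}{2n}[x^ay^b]\Bigg(D(x,y)\sum_{\zeta\ne\eta}\ \sum_{j=1}^2
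\frac{\alpha_j(\zeta)\big(1+\alpha_j(\eta)\big)}{|\zeta^a-\eta^a|^2+|\zeta^b-\eta^b|^2}\Bigg)-\frac{n^2-1}{24}\,r,
\]
where $(\zeta,\eta)$ runs over the ordered pairs of distinct $n$th roots of unity.
\end{thm}

The expression in large parentheses is a polynomial in $x$ and $y$. We do not have a product formula for the average $h/r$, but its typical behaviour is simple. For $K\ge3$, call $(a,b,c)$ {\it $K$-generic} if $a,b,c\ge n/K$ and every nonzero integer solution of $ua+vb+wc=0$ has $\max(|u|,|v|,|w|)\ge\sqrt n/K$. We shall see that only a proportion $O(1/K)$ of the triples fail to be $K$-generic. Put $\Lambda(\theta)=-\int_0^\theta\log(2\sin t)\,dt$.

\begin{thm}\label{t4}
For $K$-generic triples, with implied constants depending only on $K$,
\[
\frac hr=\frac{n^2\log n}{8\pi^2}+O(n^2),\qquad
r\asymp\frac1n\exp\Bigg(\frac n\pi\sum_{g=a,b,c}\Lambda\Big(\frac{\pi g}n\Big)\Bigg).
\]
\end{thm}

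Some restriction is needed here, since by \cite{YZZ} the average for $(s,s+1,s+2)$ has order $s^3$.

The proofs of Theorems \ref{t1}, \ref{t3} and \ref{t4} view a core as the height function of a lozenge tiling of a torus, and then apply Kasteleyn's determinant method \cite{Kas}. Correspondences of this kind between height functions and cuts of quivers are used in representation theory \cite{DG,Tom}. The absence of cancellation in circulant determinants such as $D$ is known \cite{LWW,GLW}; we include a short proof of the case we need. Theorem \ref{t4} reflects the logarithmic height fluctuations of dimer models \cite{KOS}, and the estimate for $r$ is close to the work of Kenyon, Sun and Wilson \cite{KSW}. Our setting requires fixing the number of lozenges of each type, and we prove the necessary estimates directly. Theorem \ref{t2} follows from convexity and an Euler characteristic count.

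\section{Proof of Theorem \ref{t1}}

In this section, we encode $(a,b,c)$-cores by permutations of $\Z_n=\Z/n\Z$, all of which have the same sign.

Let $M\subset\Z$ be bounded below and contain all large integers. Let $\lambda(M)$ be the partition with $\beta$-set $\{z-\min M: z>\min M,\ z\notin M\}$. Its boxes correspond to the pairs $m<z$ with $m\in M$ and $z\notin M$, the hook length being $z-m$. Hence $\lambda(M)$ is a $g$-core if and only if $M+g\subseteq M$. Also $\lambda(M)'=\lambda(M^*)$, where $M^*=\{z:-1-z\notin M\}$.

We call $M$ a {\it module} if $M+S\subseteq M$. Thus $(a,b,c)$-cores correspond to modules up to translation, and $\kappa=\lambda(S)$. This restates the order ideal correspondence of \cite{And,AL,YZZ}.

If $M+g\subseteq M$, then $W_g=M\setminus(M+g)$ has one element in each residue class modulo $g$. The following formula is standard; compare \cite{Joh}.

\begin{lem}\label{size}
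If $\bar w$ is the mean of $W_g$, then
\[
|\lambda(M)|=\frac1{2g}\sum_{w\in W_g}(w-\bar w)^2-\frac{g^2-1}{24}.
\]
\end{lem}

\pf Assume that $\min M=0$, and write the elements of $W_g$ as $w_i=i+gk_i$ for $0\le i<g$. The $\beta$-set has $k=\sum k_i$ elements, with sum $\sum(w_i^2-i^2)/(2g)-gk/2$. Subtracting $\binom k2$ gives the size. Now use $\bar w=k+(g-1)/2$. \qed

Let $\mathcal P$ be the set of permutations $\sigma$ of $\Z_n$ such that $\sigma(v)=v-b$ on a set $X$ of size $a$, $\sigma(v)=v+a$ on a set $Y$ of size $b$, and $\sigma(v)=v$ elsewhere.

Given a module $M$ and $v\in\Z_n$, let $\varphi(v)$ be the least element of $M$ in the class $v$. For $g=a,b,c$, the number
\begin{equation}\label{eps}
\varepsilon_g(v)=\frac{\varphi(v)+g-\varphi(v+g)}n
\end{equation}
is a nonnegative integer, and $\sum_v\varepsilon_g(v)=g$. Telescoping gives
\begin{align}
\varepsilon_a(v)+\varepsilon_b(v+a)+\varepsilon_c(v+a+b)&=1,\label{up}\\
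\varepsilon_a(v+b)+\varepsilon_b(v)+\varepsilon_c(v+a+b)&=1.\label{down}
\end{align}
Set $\sigma_M(v)=v-b$, $v+a$ or $v$ according as the first, second or third term of \eqref{up} equals $1$. Then \eqref{down} says that $v$ has exactly one preimage, so $\sigma_M\in\mathcal P$.

\begin{thm}\label{bij}
The map $M\mapsto\sigma_M$ is a bijection from modules, taken up to translation by multiples of $n$, to $\mathcal P$. Thus each core corresponds to exactly $n$ elements of $\mathcal P$.
\end{thm}

\pf A permutation $\sigma\in\mathcal P$ determines functions $\varepsilon_g:\Z_n\to\{0,1\}$ with sums $g$ that satisfy \eqref{up} and \eqref{down}. Since $a$ and $b$ generate $\Z_n$, relation \eqref{eps} determines $\varphi$ up to adding a multiple of $n$. It remains to construct $\varphi$.

Let $\psi(i,j)=ia+jb\in\Z_n$. By \eqref{up} and \eqref{down}, there is a function $H:\Z^2\to\Z$ with $H(0,0)=0$ and
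\[
H(z+(1,0))-H(z)=a-n\varepsilon_a(\psi(z)),\qquad H(z+(0,1))-H(z)=b-n\varepsilon_b(\psi(z)).
\]
For $k\in\ker\psi$, the difference $H(z+k)-H(z)$ does not depend on $z$. So it equals $H(k)$, and it is additive in $k$. The map $\psi$ takes each value $n$ times on $\{0,\ldots,n-1\}^2$. Summing the increments over this square, we get $H(n,0)=H(0,n)=0$. Hence $nH(k)=H(nk)=0$ for all $k\in\ker\psi$.

Therefore $H=\varphi\circ\psi$ for a function $\varphi$ with $\varphi(v)\equiv v\pmod n$. It satisfies \eqref{eps} for $g=a,b$, and then for $g=c$ by \eqref{up}. Since $\varepsilon_g\ge0$, the set $\{\varphi(v)+kn:v\in\Z_n,\ k\ge0\}$ is a module, and its permutation is $\sigma$. \qed

\begin{lem}\label{cyc}
Every $\sigma\in\mathcal P$ has exactly $d$ cycles of length greater than one.
\end{lem}

\pf Let $\sigma=\sigma_M$. If $v\in X\cup Y$, then $\varepsilon_c(v-c)=0$, so $\varphi(v)-c\in M$. As $\varphi(v)-n\notin M$, we have $\varphi(v)-c\in W_{a+b}$. Hence $\varphi$ induces a bijection from $X\cup Y$ to $\Z_{a+b}$.

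For $v\in X$, relation \eqref{down} gives $\varepsilon_b(v-b)=0$, so $\varphi(\sigma(v))=\varphi(v)-b$. For $v\in Y$, relation \eqref{up} gives $\varepsilon_a(v)=0$, so $\varphi(\sigma(v))=\varphi(v)+a$. The bijection thus turns $\sigma$ into translation by $a$ on $\Z_{a+b}$, which has $d$ cycles. \qed

\noindent{\it Proof of Theorem \ref{t1}.} Let $T$ act on functions on $\Z_n$ by
\[
(Tf)(v)=f(v)-x_vf(v-b)-y_vf(v+a).
\]
In the expansion of $\det T$, each cycle of length greater than one contributes the sign $-1$. By Lemma \ref{cyc}, the part of $\det T$ of degree $a$ in the $x_v$ and degree $b$ in the $y_v$ is
\begin{equation}\label{det}
(-1)^d\sum_{\sigma\in\mathcal P}\ \prod_{v\in X}x_v\prod_{v\in Y}y_v.
\end{equation}
If all $x_v=x$ and all $y_v=y$, then $f_\zeta(v)=\zeta^v$ is an eigenfunction with eigenvalue $\mu(\zeta)$, so $\det T=D$. The first formula now follows from Theorem \ref{bij}. The second is obtained by exponentiating
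\[
\log D=-\sum_{\zeta^n=1}\sum_{m\ge1}\frac{(x\zeta^{-b}+y\zeta^a)^m}m=-n\sum_{(i,j)\in L}\binom{i+j}i\frac{x^iy^j}{i+j}.
\]
\qed

\section{Proof of Theorem \ref{t2}}

In this section, we attach three graphs to a module. We show that they are connected when the size is maximal, and that this forces the core to be $\kappa$ or $\kappa'$. The moduli are regarded as three distinct labels even if some of their values agree.

Let $M$ be a module, and let $(g,g',g'')$ be a cyclic shift of $(a,b,c)$. The directed graph $G_g$ has vertex set $W_g$, with arrows $w\to w+g'$ and $w\to w-g''$ whenever both endpoints lie in $W_g$. Connectedness refers to the underlying undirected graph. An {\it end} is a vertex with no outgoing arrow.

The first lemma is a convexity argument. A similar step is used for cores with distinct parts in \cite{Ayd}.

\begin{lem}\label{conn}
If $\lambda(M)$ has maximum size, then $G_a$, $G_b$ and $G_c$ are connected.
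\end{lem}

\pf Let $U$ be a component of $G_g$ with $k$ vertices. We claim that $M^+=M\setminus U$ and $M^-=M\cup(U-g)$ are modules. Both are closed under adding $g$. Let $e$ be $g'$ or $g''$. If $m\in M$ and $m+e\in U$, then $m-g\notin M$, so $m\in W_g$ and hence $m\in U$. Thus $M^++e\subseteq M^+$. If $w\in U$, then either $w+e\in U$ or $w+e-g\in M$. Thus $M^-+e\subseteq M^-$.

Passing from $M$ to $M^\pm$ shifts $k$ elements of $W_g$ by $\pm g$. Lemma \ref{size} gives
\[
|\lambda(M^+)|+|\lambda(M^-)|-2|\lambda(M)|=k(g-k).
\]
By maximality, $k=g$. \qed

\begin{lem}\label{ends}
Each component of $G_g$ has at most one end.
\end{lem}

\pf Suppose that $w$, $w+g'$ and $w-g''$ lie in $W_g$. Then $w+g'-g''\in M$. Moreover $w+g'-g''-g\notin M$, because $w+g'-g\notin M$. So any two distinct out-neighbours of a vertex have a common out-neighbour.

By induction on the length of the path, it follows that if a vertex has a directed path to an end $z$, then so do its out-neighbours. Its in-neighbours clearly do too. Hence every vertex in the component of $z$ has a directed path to $z$, and no other vertex of that component is an end. \qed

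A {\it generator} of $M$ is an element $m\in M$ with $m-a,m-b,m-c\notin M$. A {\it maximal gap} is an integer $z\notin M$ with $z+a,z+b,z+c\in M$. Every module has at least one of each.

\begin{lem}\label{euler}
The number of generators plus the number of maximal gaps is at most the total number of ends in $G_a$, $G_b$ and $G_c$.
\end{lem}

\pf For $m\in M$, the subsets $I\subseteq\{a,b,c\}$ with $m-\sum_{g\in I}g\in M$ form a simplicial complex $\Delta_m$. Let $\chi_m=\sum_{I\in\Delta_m}(-1)^{|I|}$. Then
\begin{equation}\label{hilb}
\sum_{m\in M}\chi_mq^m=(1-q^a)(1-q^b)(1-q^c)\sum_{m\in M}q^m=(1-q^b)(1-q^c)\sum_{w\in W_a}q^w,
\end{equation}
so $\sum\chi_m=0$. The complexes with $\chi_m\neq0$ are as follows.
\begin{itemize}
\item $\Delta_m=\{\emptyset\}$. Then $\chi_m=1$ and $m$ is a generator.
\item $\Delta_m$ is the boundary of a triangle. Then $\chi_m=1$ and $m-n$ is a maximal gap.
\item $\Delta_m$ consists of two isolated vertices, or of an edge and an isolated vertex. Then $\chi_m=-1$.
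\item $\Delta_m$ consists of three isolated vertices. Then $\chi_m=-2$.
\end{itemize}
Every generator and every maximal gap arises in this way.

Suppose that $g$ is a vertex of $\Delta_m$ and that its cyclic successor $g'$ is an isolated vertex. Put $w=m-g'$. Then $w\in W_g$ and $w-g''\notin M$. Also $w+g'\notin W_g$, since $m-g\in M$. So $w$ is an end of $G_g$. There is one such $g$ in the third case and there are three in the fourth. Distinct pairs $(g,m)$ give distinct pairs $(g,w)$, so the number of ends is at least $\sum_{\chi_m<0}|\chi_m|=\sum_{\chi_m>0}\chi_m$. \qed

\noindent{\it Proof of Theorem \ref{t2}.} Let $\lambda(M)$ have maximum size. By the three lemmas, $M$ has at most three generators and maximal gaps altogether. So it has a unique generator or a unique maximal gap. In the first case $M$ is a translate of $S$, and $\lambda(M)=\kappa$. In the second case $\Z\setminus M=z-S$, where $z$ is the maximal gap. Then $M^*$ is a translate of $S$, and $\lambda(M)=\kappa'$. Conjugation preserves sizes and hook lengths, so both partitions attain the maximum. They are equal exactly when $S^*$ is a translate of $S$, which is the definition of a symmetric semigroup.

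For \eqref{maxsize} we use Herzog's description of semigroups with three minimal generators \cite{Her}; see also \cite{Fel}. It states that for $M=S$ the polynomial \eqref{hilb} has the form
\[
1-q^{m_a}-q^{m_b}-q^{m_c}+q^u+q^v
\]
for some integers $u,v$. This includes the symmetric case, where, after reordering, $m_a=m_b$ and the polynomial is $(1-q^{m_a})(1-q^{m_c})$. Put $p_k=u^k+v^k-m_a^k-m_b^k-m_c^k$. Then
\[
\sum_{w\in W_a}e^{tw}=\frac{\sum_{k\ge1}p_kt^k/k!}{(1-e^{bt})(1-e^{ct})}.
\]
Letting $t\to0$, we find $p_1=0$ and $p_2=2N$. Hence $u+v=e_1$ and $uv=e_2-N$, and Newton's identities give
\[
p_3=3e_1N-3e_3,\qquad p_4=4e_1^2N-4e_2N+2N^2-4e_1e_3.
\]
The variance of $W_a$ is the second logarithmic derivative of the above sum at $t=0$, namely
\[
\frac{p_4}{12N}-\Big(\frac{p_3}{6N}\Big)^2-\frac{b^2+c^2}{12}.
\]
Lemma \ref{size} with $g=a$ now yields \eqref{maxsize}. \qed

\section{Proof of Theorem \ref{t3}}

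In this section, we write the size of a core as a quadratic function of its permutation, and we sum this function by differentiating $\det T$. For a function $f$ on $\Z_n$ and an $n$th root of unity $\omega$, let $\hat f(\omega)=\sum_vf(v)\omega^v$. We identify $X$ and $Y$ with their indicator functions.

\begin{lem}\label{four}
If $X$ and $Y$ are the sets attached to $\sigma_M$, then
\[
|\lambda(M)|=\frac12\sum_{\omega\ne1}\frac{|\hat X(\omega)|^2+|\hat Y(\omega)|^2}{|1-\omega^a|^2+|1-\omega^b|^2}-\frac{n^2-1}{24}.
\]
\end{lem}

\pf By Lemma \ref{size} with $g=n$ and Parseval's identity,
\[
|\lambda(M)|+\frac{n^2-1}{24}=\frac1{2n^2}\sum_{\omega\ne1}|\hat\varphi(\omega)|^2.
\]
For $\omega\ne1$, relation \eqref{eps} gives $n\hat\varepsilon_g(\omega)=(1-\omega^{-g})\hat\varphi(\omega)$. We have $|\hat\varepsilon_a|=|\hat X|$ and $|\hat\varepsilon_b|=|\hat Y|$. The denominators are nonzero because $\gcd(a,b,n)=1$. \qed

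\begin{lem}\label{two}
For $\omega\ne1$,
\[
\sum_{\sigma\in\mathcal P}\big(|\hat X(\omega)|^2+|\hat Y(\omega)|^2\big)
=(-1)^{d+1}[x^ay^b]\Bigg(D\sum_{\zeta^n=1}\sum_{j=1}^2\alpha_j(\zeta)\big(1+\alpha_j(\zeta\omega)\big)\Bigg).
\]
\end{lem}

\pf Take $x_v=x\exp(s\omega^v+t\omega^{-v})$ and $y_v=y$, and evaluate all derivatives at $s=t=0$. By \eqref{det},
\[
[x^ay^b]\,\partial_s\partial_t\det T=(-1)^d\sum_{\sigma\in\mathcal P}|\hat X(\omega)|^2.
\]
The derivatives $T_s$, $T_t$ and $T_{st}$ send $f_\zeta$ to $-x\zeta^{-b}$ times $f_{\zeta\omega}$, $f_{\zeta/\omega}$ and $f_\zeta$, respectively. In particular, $\operatorname{tr}(T^{-1}T_s)=0$. Therefore
\[
\frac{\partial_s\partial_t\det T}{D}=\operatorname{tr}(T^{-1}T_{st})-\operatorname{tr}(T^{-1}T_tT^{-1}T_s)=-\sum_\zeta\alpha_1(\zeta)\big(1+\alpha_1(\zeta\omega)\big).
\]
Varying $y_v$ instead of $x_v$ gives the terms with $\hat Y$ and $\alpha_2$. \qed

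\noindent{\it Proof of Theorem \ref{t3}.} Sum Lemma \ref{four} over $\mathcal P$. By Theorem \ref{bij}, the left side becomes $nh$. On the right side, apply Lemma \ref{two} and put $\eta=\zeta\omega$. \qed

\section{Proof of Theorem \ref{t4}}

In this section, we estimate the coefficients in Theorem \ref{t1} and Lemma \ref{two} by Cauchy's formula, on a torus where the integrand has almost constant argument.

We first check that most triples in $[1,m]^3$ are $K$-generic. The condition $a,b,c\ge n/K$ excludes $O(m^3/K)$ triples. A primitive vector $(u,v,w)$ with largest entry $k\le m$ in absolute value is orthogonal to at most $4m^2/k$ triples. Indeed, if $|w|=k$, then $ua+vb\equiv0\pmod k$ holds for a fraction $1/k$ of the pairs $(a,b)$ modulo $k$. There are $O(k^2)$ such vectors, so summing over $k<\sqrt{3m}/K$ excludes a further $O(m^3/K^2)$ triples. Since a positive proportion of all triples have $\gcd(a,b,c)=1$, the claim in the introduction follows.

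From now on the triple is $K$-generic, $n$ is large, and all constants depend only on $K$. Put $\delta=n^{-1/2}$ and $(A,B,C)=\frac\pi n(a,b,c)$. The triangle with these angles has opposite sides $x_0=\sin A/\sin C$, $y_0=\sin B/\sin C$ and $1$. On $\mathbb T=\mathbb R^2/2\pi\Z^2$, define
\[
F(\theta)=1-x_0e^{i\theta_1}-y_0e^{i\theta_2}.
\]
We have $F(-\theta)=\overline{F(\theta)}$, and the zeros of $F$ are $\pm p$, where $p=(-B,A)$. Moreover,
\[
F(p+t)=\ell(t)+O(|t|^2),\qquad \ell(t)=-i\big(x_0e^{-iB}t_1+y_0e^{iA}t_2\big).
\]
The real linear map $\ell$ has Jacobian $J=x_0y_0\sin C\asymp1$. Hence $|\ell(t)|\asymp|t|$ and $|F|\asymp\rho$, where $\rho(\theta)$ is the distance from $\theta$ to $\{p,-p\}$.

Let $\Gamma$ be the lattice of all $w\in\mathbb R^2$ such that $(e^{iw_1},e^{iw_2})=(\omega^{-b},\omega^a)$ for some $n$th root of unity $\omega$. Its covolume is $4\pi^2/n$. A nonzero vector $\frac{2\pi}n(u,v)\in\Gamma$ satisfies $ua+vb=jn$ for an integer $j$ with $|j|\le\max(|u|,|v|)$. Then $(u-j)a+(v-j)b-jc=0$, so this vector has length at least $\pi\delta/K$. By Minkowski's second theorem, the Voronoi cell $V$ of $\Gamma$ has diameter $O(\delta)$. It is convex, $V=-V$, and
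\begin{equation}\label{vor}
|w+t|\ge\max(|t|,|w|/2)\qquad(w\in\Gamma,\ t\in V).
\end{equation}
We write $\av{\cdot}$ and $\av{\cdot}_V$ for the means over $\mathbb T$ and $V$.

Let $\Theta$ be the image of $p+\Gamma$ in $\mathbb T$. It has $n$ points. Since $2p\in\Gamma$, it contains $\pm p$ and $\Theta=-\Theta$. Put $\Theta'=\Theta\setminus\{\pm p\}$. By \eqref{vor}, we have $\rho(\theta+t)\asymp\rho(\theta)\gg\delta$ for $\theta\in\Theta'$ and $t\in V$. Comparison with integrals gives
\begin{equation}\label{sums}
\sum_{\theta\in\Theta'}\rho(\theta)^{-2}=O(n\log n),\qquad\sum_{\theta\in\Theta'}\rho(\theta)^{-3}=O(n^{3/2}).
\end{equation}

Now substitute $x=x_0e^{i(p_1+t_1)}$ and $y=y_0e^{i(p_2+t_2)}$, and set
\[
\Phi(t)=e^{-i(at_1+bt_2)}D(x,y)=e^{-i(at_1+bt_2)}\prod_{\theta\in\Theta}F(\theta+t).
\]
This function is $\Gamma$-periodic, and $ap_1+bp_2=0$. So Theorem \ref{t1} reads
\begin{equation}\label{cauchy}
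(-1)^d\,nr\,x_0^ay_0^b=\av{\Phi}_V.
\end{equation}
We also put $f_1=-x_0e^{i\theta_1}/F$ and $f_2=-y_0e^{i\theta_2}/F$. With $z=1-x_0e^{i\theta_1}$ and $\xi=y_0e^{i\theta_2}$, and for $|\theta_1|\le\pi$, we have
\begin{equation}\label{geo}
f_2=\sum_{k\ge0}(z/\xi)^k\quad\text{if }|\theta_1|<B,\qquad
f_2=-\sum_{k\ge1}(\xi/z)^k\quad\text{if }|\theta_1|>B.
\end{equation}
In particular $\av{f_2}=b/n$, and by symmetry $\av{f_1}=a/n$.

\begin{lem}\label{phase}
There is a number $G\ne0$ such that, for $t\in V$,
\[
\Phi(t)=G\,|\ell(t)|^2e^{u(t)+iv(t)}
\]
with real $u(t)=O(1)$ and $v(t)=O(\delta\log n)$. Consequently,
\[
\max_V|\Phi|\asymp|\av\Phi_V|\asymp\exp\big(n\av{\log|F|}\big).
\]
\end{lem}

\pf Let $R=\nabla F/F=i(f_1,f_2)$. Then $n\av R=i(a,b)$ and $R(-\theta)=-\overline{R(\theta)}$, and the derivatives of $R$ of order $k\le2$ are $O(\rho^{-k-1})$. For $t\in V$, put $Z(t)=\sum_{\theta\in\Theta'}R(\theta+t)$. We claim that
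\begin{equation}\label{Z}
\operatorname{Re}Z(t)=O(\sqrt n),\qquad\operatorname{Im}Z(t)=(a,b)+O(\log n).
\end{equation}

The cells $\theta+t+V$ with $\theta\in\Theta$ tile $\mathbb T$. If $\rho(\theta)$ exceeds a large multiple of $\delta$, then $R(\theta+t)$ differs from the mean of $R$ on its cell by $O(\delta^2\rho(\theta)^{-3})$, because $V=-V$. There are $O(1)$ other cells, and their means and their terms in $Z(t)$ are $O(1/\delta)$. By \eqref{sums}, $Z(t)=i(a,b)+O(\sqrt n)$. This proves the first estimate.

For the second, note that $2i\operatorname{Im}Z(t)=Z(t)+Z(-t)$. Fix a smooth even real function $\chi$ that equals $1$ near $0$ and is supported in a small disc. Define
\[
R_+(p+w)=\chi(w)\frac{\nabla\ell}{\ell(w)},\qquad R_-(\theta)=-\overline{R_+(-\theta)},\qquad R_0=R-R_+-R_-.
\]
The function $R_\pm$ is odd about $\pm p$ and vanishes near $\mp p$, and $\Theta$ is symmetric about $\pm p$. So $R_\pm$ contributes nothing to $\av R$ or to $Z(t)+Z(-t)$. The derivatives of $R_0$ of order $k\le2$ are $O(\rho^{-k})$. Hence for $\theta\in\Theta'$, both $\frac12(R_0(\theta+t)+R_0(\theta-t))$ and the mean of $R_0$ on $\theta+V$ equal $R_0(\theta)+O(\delta^2\rho(\theta)^{-2})$. The two cells $\pm p+V$ contribute $O(1)$. Summing with \eqref{sums} completes the proof of \eqref{Z}.

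The formula for $\Phi$ follows from \eqref{Z}, from $F(p+t)F(-p+t)=-|\ell(t)|^2(1+O(\delta))$, and from
\[
\prod_{\theta\in\Theta'}\frac{F(\theta+t)}{F(\theta)}=\exp\int_0^1t\cdot Z(st)\,ds.
\]
Since $v=o(1)$, both $\max_V|\Phi|$ and $|\av\Phi_V|$ have order $|G|\delta^2$. Finally,
\[
n\av{\log|F|}=\av{\log|\Phi|}_V=\log(|G|\delta^2)+O(1).
\]
\qed

For $w\in\Gamma$, define
\[
E_w(\theta)=\sum_{j=1}^2f_j(\theta)\big(1-f_j(\theta+w)\big).
\]
Fix a small constant $\epsilon>0$, less than half the distance between $p$ and $-p$ in $\mathbb T$.

\begin{lem}\label{struct}
For $w\in\Gamma$ with $0<|w|\le\epsilon$, and $t\in V\setminus\{0\}$,
\[
\sum_{\theta\in\Theta}E_w(\theta+t)=\frac{nJ|w|^2}{\pi|\ell(w)|^2}
+O\bigg(n|w|+\frac1{|t||w|}+\frac{\sqrt n\log(2+\sqrt n|w|)}{|w|}\bigg).
\]
\end{lem}

\pf We first compare the sum with $n\av{E_w}$. Let $\tilde\rho(\theta)=\min(\rho(\theta),\rho(\theta+w))$. Since $\rho(\theta)+\rho(\theta+w)\ge|w|$, we have
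\[
|E_w|\ll\frac1{\tilde\rho\,|w|},\qquad|\nabla E_w|\ll\frac1{\tilde\rho^{\,2}(\tilde\rho+|w|)}.
\]
On each of the four cells $\theta+V$ with $\theta\in\{\pm p,\pm p-w\}$, the mean of $E_w$ is $O(\sqrt n/|w|)$. Its value at $\theta+t$ is $O(1/(|t||w|))$, by \eqref{vor}. On any other cell, $\tilde\rho$ is comparable to its value at the centre. So the total error from those cells is
\[
\ll\delta n\int_\delta^\infty\frac{ds}{s(s+|w|)}\ll\frac{\sqrt n\log(2+\sqrt n|w|)}{|w|}.
\]

Next we compute $\av{E_w}$. Put $z'=1-x_0e^{i(\theta_1+w_1)}$. By \eqref{geo}, the mean of $f_2(\theta)(1-f_2(\theta+w))$ over $\theta_2$ is
\[
\big(\mathbf 1_{|\theta_1|<B}-\mathbf 1_{|\theta_1+w_1|<B}\big)\frac{z'}{z'-ze^{iw_2}}.
\]
The first factor is supported on two intervals of length $|w_1|$. It equals $-\operatorname{sgn}w_1$ on the one at $-B$ and $\operatorname{sgn}w_1$ on the one at $B$. With $\tau=y_0e^{iA}/\ell(w)$, the second factor is $\tau+O(1)$ on the former and $-\bar\tau+O(1)$ on the latter. Hence the term $j=2$ has mean
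\[
-\frac{w_1}\pi\operatorname{Re}\tau+O(|w|)=\frac{Jw_1^2}{\pi|\ell(w)|^2}+O(|w|).
\]
Interchanging the two coordinates, we see that the term $j=1$ has the same mean with $w_2^2$ in place of $w_1^2$. Adding the two proves the lemma. \qed

\noindent{\it Proof of Theorem \ref{t4}.} The Cassaigne--Maillot formula \cite{Mai} states that
\[
\pi\av{\log|F|}=A\log x_0+B\log y_0+\Lambda(A)+\Lambda(B)+\Lambda(C).
\]
Together with \eqref{cauchy} and Lemma \ref{phase}, this gives the estimate for $r$.

For $\omega\ne1$, let $w\in\Gamma$ be a shortest vector corresponding to $\omega$. Let $U(w)$ be the average over $\mathcal P$ of the term indexed by $\omega$ in the sum in Lemma \ref{four}. Then $h/r=\frac12\sum U(w)+O(n^2)$.

If $|w|>\epsilon$, the denominator of that term is $\gg1$. By Parseval's identity, $\sum_\omega(|\hat X|^2+|\hat Y|^2)=n(a+b)$. So these $w$ contribute $O(n^2)$ in total.

If $|w|\le\epsilon$, the denominator is $|w|^2(1+O(|w|^2))$. Our substitution turns $\alpha_j(\zeta)$ into $-f_j(\theta+t)$. By Lemma \ref{two} and Cauchy's formula, the numerator therefore has average
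\[
\Big\langle\Phi(t)\sum_{\theta\in\Theta}E_w(\theta+t)\Big\rangle_V\Big/\av\Phi_V.
\]
Since $\av{1/|t|}_V=O(\sqrt n)$, Lemmas \ref{phase} and \ref{struct} give
\[
U(w)=\frac{nJ}{\pi|\ell(w)|^2}+O\bigg(\frac n{|w|}+\frac{\sqrt n\log(2+\sqrt n|w|)}{|w|^3}\bigg).
\]
Summed over $w\in\Gamma$ with $0<|w|\le\epsilon$, the error terms are
\[
\ll n^2+n^{3/2}\int_\delta^\infty\frac{\log(2+s/\delta)}{s^2}\,ds\ll n^2.
\]
For the main term,
\[
\sum_{0<|w|\le\epsilon}\frac1{|\ell(w)|^2}=\frac n{4\pi^2}\int_{\delta\le|w|\le\epsilon}\frac{dw}{|\ell(w)|^2}+O(n)=\frac{n\log n}{4\pi J}+O(n).
\]
We conclude that $h/r=n^2\log n/(8\pi^2)+O(n^2)$. \qed

\end{document}
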